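\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Orthogonal polynomials and eigenvector expansions for Coulomb
wave functions with complex parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The discrete orthogonality relation for the Coulomb analogues
of the Lommel polynomials is proved for all complex $L$ and $\eta$ for
which the polynomials exist. It is extended to the polynomials attached
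to $\rho\,\partial_\rho F_L(\eta,\rho)+(\alpha+\beta\rho)F_L(\eta,\rho)$,
$\beta\neq\pm i$. There is never a mass at the origin, which confirms a
conjecture of \v{S}tampach and \v{S}\v{t}ov\'\i\v{c}ek. For real
parameters, the exact number of non-real zeros of this function is
found. The root vectors of the underlying Jacobi matrix are shown to be
always complete, and to form a Riesz basis if and only if $\eta$ is
real. For non-real $\eta$ the norm of the $k$-th spectral projection is
asymptotic to an explicit multiple of
$k^{2|\Im\eta|}(\log k)^{-1-|\Im\eta|}$.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification}: 33C47, 33C15,
47B36, 42C15

\section{Introduction}

In \cite{Wimp}, Wimp found a sequence of orthogonal polynomials that is
related to the regular Coulomb wave function $F_L(\eta,\rho)$ in the way
the Lommel polynomials are related to the Bessel function.
\v{S}tampach and \v{S}\v{t}ov\'\i\v{c}ek \cite{SS} arrived at the same
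sequence independently. They started from Ikebe's Jacobi matrix $J_L$
\cite{Ikebe}, whose diagonal and off-diagonal entries are
\[
-\frac{\eta}{n(n+1)}\quad\text{and}\quad
\frac{\sqrt{(n+1)^2+\eta^2}}{(n+1)\sqrt{(2n+1)(2n+3)}},
\qquad n=L+1,L+2,\dots.
\]
Let $P_n^{(L)}$ be the orthonormal polynomials determined by $J_L$, and
let $\rho_{L,k}$ be the nonzero roots of $F_L(\eta,\cdot)$. The main
result of \cite{SS}, Proposition~14 there, is the relation
\begin{equation}\label{eq:SS}
\sum_{k=1}^{\infty}\rho_{L,k}^{-2}\,
P_m^{(L)}(\rho_{L,k}^{-1})P_n^{(L)}(\rho_{L,k}^{-1})
=\frac{1}{2L+3}\left(1+\frac{\eta^2}{(L+1)^2}\right)\delta_{mn}.
\end{equation}
It is proved in the self-adjoint range, where $\eta\in\mathbb R$,
$L>-3/2$, and $L\neq-1$ unless $\eta=0$. For Ikebe's second matrix
$\tilde J_L$, which belongs to $\partial_\rho F_L$, it is conjectured in
\cite[Remark~17]{SS} that the measure of orthogonality has no mass at
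the origin. The same remark proposes to study
$\rho\,\partial_\rho F_L+\alpha F_L$.

The subsequent work closest to ours concerns real parameters. Baricz and
\v{S}tampach \cite{BS} counted the non-real zeros of $F_L$, extending a
theorem of Hurwitz on Bessel functions. Chung, Lee and Park \cite{CLP}
did the same for the derivative of the Bessel function. For positive
order they also found the corresponding measure and showed that it has
no mass at the origin. Chung \cite[Section~5]{Chung} attached
polynomials to $\rho\,\partial_\rho F_L+\alpha F_L$ and studied when the
zeros of this function are real, a question raised in
\cite[Open Problem~3]{BCDT}.

In this paper we drop self-adjointness altogether. We treat the function
\begin{equation}\label{eq:Dini}
\rho\,\partial_\rho F_L(\eta,\rho)+(\alpha+\beta\rho)F_L(\eta,\rho),
\qquad L,\eta,\alpha,\beta\in\mathbb C,
\end{equation}
and its Jacobi matrix $J$, of which $J_L$ and $\tilde J_L$ are special
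cases. Theorem~\ref{thm:OG} gives the orthogonality relation whenever
$\beta\neq\pm i$, and this restriction is necessary. In particular,
\eqref{eq:SS} holds whenever the polynomials are defined, and the
conjecture is true. Theorem~\ref{thm:Hurwitz} gives the number of
non-real zeros of \eqref{eq:Dini} for real parameters. The theorems of
\cite{BS} and \cite{CLP} concern two subfamilies.

In the self-adjoint case, \eqref{eq:SS} says more than orthogonality. It
says that the matrix of normalized eigenvectors is unitary, so that
every vector of $\ell^2$ has an eigenvector expansion. The last and
longest section decides when such an expansion survives. The root
vectors of $J$ are always complete (Proposition~\ref{prop:complete}). If
$\eta$ is real, they form a Riesz basis for arbitrary complex $L$,
$\alpha$, $\beta$ (Theorem~\ref{thm:Riesz}). If $\eta$ is not real, they
do not form a basis, and Theorem~\ref{thm:growth} gives the exact growth
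of the spectral projections. We know of no earlier result of this kind
for these matrices. Related questions for other operators are studied in
\cite{MSV,SiS}.

The tools are classical. Contour integration was applied to the Lommel
polynomials by Dickinson \cite{Dickinson}. Counting zeros by negative
squares goes back to Hermite, Grommer and Chebotarev, see
\cite{BS,KL}. The completeness proof follows Keldysh's scheme \cite{GK}.
We also use the Plancherel--P\'olya argument \cite{Levin} and a discrete
Levinson-type diagonalization in the spirit of \cite{BL}.

\section{Preliminaries and basic identities}

\subsection{The Jacobi matrix and its characteristic function}

Write $\mathbb Z_+=\{0,1,2,\dots\}$, $\mathbb N=\{1,2,\dots\}$ and
\[
\phi_L(\rho)=e^{-i\rho}\,{}_1F_1(L+1-i\eta,2L+2,2i\rho).
\]
The function $F_L$ is a constant multiple of $\rho^{L+1}\phi_L$. Our
standing assumptions are
\begin{equation}\label{eq:assume}
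2L+2\notin-\mathbb Z_+,\quad L+1\pm i\eta\notin-\mathbb Z_+,\quad
h:=\alpha+L+1\neq0,\quad\beta\neq\pm i.
\end{equation}
If $\eta=0$ we also admit $L\in-\mathbb N$. All expressions are then
understood as limits in $L$ with $\eta=0$ fixed, so that
$\eta/(L+n)=0$ and $\phi_L(\rho)={}_0F_1(L+3/2,-\rho^2/4)$. Constants
$C$ may depend on the four parameters.

The function $\phi:=\phi_L$ solves
$\rho\phi''+2(L+1)\phi'+(\rho-2\eta)\phi=0$, and
\begin{equation}\label{eq:contig}
\begin{split}
\phi_L'&=\frac{\eta}{L+1}\,\phi_L
-\frac{\rho}{2L+3}\left(1+\frac{\eta^2}{(L+1)^2}\right)\phi_{L+1},\\
\rho\phi_{L+1}'&=(2L+3)\phi_L
-\left(2L+3+\frac{\eta\rho}{L+1}\right)\phi_{L+1}.
\end{split}
\end{equation}
See \cite[Section~5.1]{SS}. These identities extend analytically to
complex parameters. Put
\begin{align*}
\psi(\rho)&=\rho\phi'(\rho)+(h+\beta\rho)\phi(\rho),\\
q(\rho)&=(1+\beta^2)\rho^2+2(\alpha\beta-\eta)\rho
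+(\alpha-L)(\alpha+L+1).
\end{align*}
Then \eqref{eq:Dini} is a constant multiple of $\rho^{L+1}\psi$, and
$\psi(0)=h$. The differential equation is equivalent to the system
\begin{equation}\label{eq:system}
\rho\phi'=\psi-(h+\beta\rho)\phi,\qquad
\rho\psi'=(\alpha-L+\beta\rho)\psi-q\phi.
\end{equation}
We denote the zero set of $\psi$ by $Z$ and the multiplicity of
$\zeta\in Z$ by $m_\zeta$.

Set $d_0=h$, $b_0=-\beta-\eta/(L+1)$ and, for $n\in\mathbb N$,
\[
a_n=\sqrt{1+\frac{\eta^2}{(L+n)^2}},\qquad
b_n=-\frac{\eta}{L+n}-\frac{\eta}{L+n+1},\qquad d_n=2L+2n+1.
\]
Let $s_n=\sqrt{d_n}$, using principal square roots. The numbers $a_n$
and $s_n$ are nonzero. Define
\[
J=\begin{pmatrix}\lambda_0&w_0\\ w_0&\lambda_1&w_1\\
&\ddots&\ddots&\ddots\end{pmatrix},\qquad
\lambda_n=\frac{b_n}{d_n},\quad w_n=\frac{a_{n+1}}{s_ns_{n+1}}.
\]
This is a Hilbert--Schmidt operator on $\ell^2=\ell^2(\mathbb Z_+)$,
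symmetric with respect to the bilinear form $[x,x']=\sum_nx_nx_n'$. The
associated polynomials are given by $P_{-1}=0$, $P_0=1$ and
\[
zP_n(z)=w_{n-1}P_{n-1}(z)+\lambda_nP_n(z)+w_nP_{n+1}(z).
\]
Thus $P_n(J)e_0=e_n$, where $\{e_n\}$ is the canonical basis. The signs
of the $w_n$ are immaterial.

For $\alpha=\beta=0$ we have $J=\tilde J_L$. If $(L,\eta,\alpha,\beta)$
is replaced by $(L+1,\eta,L+1,\eta/(L+1))$, then \eqref{eq:contig} gives
\begin{equation}\label{eq:special}
J=J_L,\quad h=2L+3,\quad\psi=(2L+3)\phi_L,\quad
q(\rho)=\left(1+\frac{\eta^2}{(L+1)^2}\right)\rho^2.
\end{equation}

Finally, let
\[
f_n(\rho)=\rho^n\phi_{L+n}(\rho)\prod_{j=1}^n\frac{a_j}{d_j},\qquad
\xi(\rho)=\big(s_nf_n(\rho)\big)_{n=0}^\infty.
\]
Eliminating derivatives by means of \eqref{eq:contig}, we obtain
\begin{equation}\label{eq:rec}
\begin{split}
a_1f_1+\psi/\rho&=(d_0/\rho-b_0)f_0,\\
a_{n+1}f_{n+1}+a_nf_{n-1}&=(d_n/\rho-b_n)f_n,\qquad n\in\mathbb N.
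\end{split}
\end{equation}
By \emph{reflection} we mean the substitution
$(\eta,\beta,\rho)\mapsto(-\eta,-\beta,-\rho)$. It preserves $\phi$,
$\psi$ and $q$, and multiplies $f_n$ by $(-1)^n$.

\begin{lemma}\label{lem:basic}
The function $\xi$ is entire with values in $\ell^2$, it satisfies
$\|\xi(\rho)\|\le Ce^{C|\rho|}$, and
\begin{equation}\label{eq:res}
(1-\rho J)\xi(\rho)=s_0^{-1}\psi(\rho)e_0.
\end{equation}
The nonzero eigenvalues of $J$ are the numbers $1/\zeta$, $\zeta\in Z$.
The derivatives $\xi^{(j)}(\zeta)$, $0\le j<m_\zeta$, are linearly
independent root vectors for $1/\zeta$. Moreover, $\phi(\zeta)\neq0$,
and $q$ vanishes at $\zeta$ to the order exactly $m_\zeta-1$.
\end{lemma}

\begin{proof}
For large $n$ we have $|L+n+1+j-i\eta|\le|2L+2n+2+j|$ for all $j\ge0$,
whence $|\phi_{L+n}(\rho)|\le e^{3|\rho|}$. Also
$|s_n\prod_{j\le n}a_j/d_j|\le C^{n+1}/n!$. This proves analyticity and
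the bound, and \eqref{eq:res} is a restatement of \eqref{eq:rec}.

Since $\zeta\neq0$, uniqueness for the system \eqref{eq:system} gives
$\phi(\zeta)\neq0$. The second equation of the system then gives the
order of $q$. Differentiating \eqref{eq:res}, we find
$(1-\zeta J)\xi(\zeta)=0$ and
$(1-\zeta J)\xi^{(j)}(\zeta)=jJ\xi^{(j-1)}(\zeta)$ for $0<j<m_\zeta$.
Hence
$(1-\zeta J)^j\xi^{(j)}(\zeta)=j!\,\zeta^{-j}\xi(\zeta)\neq0$, which
proves the claim about root vectors. Conversely, let $(1-\rho J)x=0$
with $x\neq0$. Then $x_0\neq0$ by the recurrence, and pairing
\eqref{eq:res} with $x$ gives $\psi(\rho)=0$.
\end{proof}

If $\zeta\in Z$ is simple, \eqref{eq:system} yields
\begin{equation}\label{eq:psiprime}
\zeta\psi'(\zeta)=-q(\zeta)\phi(\zeta).
\end{equation}

\subsection{Behavior at infinity}

Put
\[
E_\pm(\rho)=A_\pm\rho^{-L-1\mp i\eta}e^{\pm i\rho},\qquad
A_\pm=\frac{\Gamma(2L+2)}{\Gamma(L+1\mp i\eta)}\,
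(\pm2i)^{-L-1\mp i\eta}\neq0,
\]
and
\[
\gamma_n^\pm=(\mp i)^n\prod_{j=1}^n\frac{a_j}{1\mp i\eta/(L+j)}.
\]
We use the large-argument expansion of Kummer's function
\cite[13.7.2]{DLMF}, or Hankel's expansion when $\eta=0$. Together with
the first line of \eqref{eq:rec}, it gives
\begin{equation}\label{eq:asym}
f_n=\sum_\pm\gamma_n^\pm E_\pm\big(1+O(\rho^{-1})\big),\qquad
\psi=\rho\sum_\pm E_\pm\big(\beta\pm i+O(\rho^{-1})\big)
\end{equation}
for fixed $n$, as $\rho\to\infty$ in $|\arg\rho|\le3\pi/4$. Directly
from the definition,
\begin{equation}\label{eq:gammarec}
a_n\gamma_n^\pm=\Big(\mp i+\frac{\eta}{L+n}\Big)\gamma_{n-1}^\pm,\qquad
a_n\gamma_{n-1}^\pm=\Big(\pm i+\frac{\eta}{L+n}\Big)\gamma_n^\pm.
\end{equation}
Furthermore,
\begin{equation}\label{eq:gamma}
\gamma_n^+\gamma_n^-=1,\qquad
|\gamma_n^-|^2\sim G\,n^{2\Im\eta},\qquad
G:=\left|\frac{\Gamma(L+1+i\eta)}{\Gamma(L+1-i\eta)}\right|.
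\end{equation}

\begin{lemma}\label{lem:zeros}
Apart from finitely many points, $Z$ consists of two sequences of simple
zeros
\begin{equation}\label{eq:zeros}
\pm\pi k+\eta\log k+\theta_\pm+o(1),\qquad k\to\infty,
\end{equation}
with constants $\theta_\pm$. If $|\rho|$ is large and
$\dist(\rho,Z)\ge1/2$, then
\begin{equation}\label{eq:lower}
|f_0|+|f_1|\le C|\psi|/|\rho|,\qquad|\psi|\ge C^{-1}|\rho|^{-\Re L}.
\end{equation}
As $\zeta\to\infty$ in $Z$ with $\Re\zeta>0$,
\begin{equation}\label{eq:atzeros}
\frac{E_-(\zeta)}{E_+(\zeta)}\to-\frac{\beta+i}{\beta-i},\qquad
q(\zeta)\phi(\zeta)^2\sim4\zeta^2E_+(\zeta)E_-(\zeta)
=4A_+A_-\zeta^{-2L}.
\end{equation}
\end{lemma}

\begin{proof}
By reflection it suffices to consider $\Re\rho\ge0$. For a suitable
constant $\theta$ and $\Theta=\rho-\eta\log\rho+\theta$, formula
\eqref{eq:asym} reads
\[
\psi=(\beta-i)\rho E_-
\Big(1-e^{2i\Theta}+O(\rho^{-1})\big(1+|e^{2i\Theta}|\big)\Big).
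\]
If $\dist(\Theta,\pi\mathbb Z)\ge\delta>0$, then
$|1-e^{2i\Theta}|\ge c_\delta(1+|e^{2i\Theta}|)$. Also
$\Theta'=1+O(\rho^{-1})$. By Rouch\'e's theorem, there is exactly one
zero within $o(1)$ of each large solution of $\Theta(\rho)=\pi k$, and
there are no other large zeros. This proves \eqref{eq:zeros}. At
distance at least $1/2$ from the zeros we get
$|\psi|\ge c|\rho|(|E_+|+|E_-|)$, which implies \eqref{eq:lower}.

At the zeros $e^{2i\Theta}\to1$, which is the first claim in
\eqref{eq:atzeros}. Hence $\phi\sim2iE_-/(\beta+i)$ and
$\phi\sim-2iE_+/(\beta-i)$ there. Multiplying these relations gives the
second claim.
\end{proof}

In each of the sequences \eqref{eq:zeros} the moduli are asymptotically
$\pi$ apart. So every sufficiently remote interval of length $3$
contains a radius $r$ such that the circle $|\rho|=r$ has distance at
least $1/2$ from $Z$. We call such circles \emph{regular}.

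\section{The orthogonality relation}

For a polynomial $p$ and $\zeta\in Z$ define
\[
\Lambda_\zeta(p)=-\Res_{\rho=\zeta}
\frac{h\,\phi(\rho)}{\rho\,\psi(\rho)}\,p(1/\rho).
\]
By Lemma~\ref{lem:basic} and \eqref{eq:psiprime},
\[
\Lambda_\zeta(p)=\frac{h}{q(\zeta)}\,p(1/\zeta)
\qquad\text{if }q(\zeta)\neq0.
\]
This covers all zeros but at most two. At an exceptional zero,
$\Lambda_\zeta(p)$ involves the derivatives of $p$ at $1/\zeta$ up to
the order $m_\zeta-1\le2$.

\begin{theorem}\label{thm:OG}
Under the assumptions \eqref{eq:assume},
\begin{equation}\label{eq:OG}
\sum_{\zeta\in Z}\Lambda_\zeta(P_mP_n)=\delta_{mn},\qquad
m,n\in\mathbb Z_+,
\end{equation}
and the series converges absolutely. The operator $J$ is injective.
\end{theorem}

\begin{proof}
Absolute convergence follows from \eqref{eq:zeros}, since $\deg q=2$.
For small $|\rho|$, equation \eqref{eq:res} gives
\begin{equation}\label{eq:moments}
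\frac{s_0\,\xi(\rho)}{\psi(\rho)}=\sum_{n=0}^\infty\rho^nJ^ne_0,\qquad
\frac{h\,\phi(\rho)}{\psi(\rho)}=\sum_{n=0}^\infty\rho^n[e_0,J^ne_0].
\end{equation}
Thus $[e_0,p(J)e_0]$ is the residue of $h\phi(\rho)p(1/\rho)/(\rho\psi(\rho))$
at the origin. By \eqref{eq:lower}, this function is $O(|\rho|^{-2})$ on
regular circles. So the sum of all its residues vanishes, and
$[e_0,p(J)e_0]=\sum_\zeta\Lambda_\zeta(p)$. For $p=P_mP_n$ the left side
equals $[e_m,e_n]$.

Suppose $Jx=0$ with $0\neq x\in\ell^2$, and put $u_n=x_n/s_n$. Then
$u_0\neq0$, $a_1u_1+b_0u_0=0$, and
$a_{n+1}u_{n+1}+b_nu_n+a_nu_{n-1}=0$ for $n\ge1$. By
\eqref{eq:gammarec}, both sequences $\gamma^\pm$ solve the last
recurrence. The Wronskians are therefore constant:
\[
a_{n+1}(u_n\gamma_{n+1}^\pm-u_{n+1}\gamma_n^\pm)
=u_0(a_1\gamma_1^\pm+b_0)=-(\beta\pm i)u_0\neq0.
\]
By \eqref{eq:gamma}, one of the sequences $\gamma^\pm$ is bounded. This
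contradicts $u_n\to0$.
\end{proof}

\begin{corollary}
{\rm(i)} Relation \eqref{eq:SS} holds for all complex $L$ and $\eta$ for
which the entries of $J_L$ are defined and the off-diagonal ones are
nonzero.

{\rm(ii)} Let $L>-1$ and $\eta\in\mathbb R$. Then $\tilde J_L$ is
injective. Its measure of orthogonality consists of the masses
$(L+1)/(\zeta^2-2\eta\zeta-L(L+1))$ at the points $1/\zeta$, where
$\zeta$ runs over the nonzero roots of $\partial_\rho F_L$. There is no
mass at the origin.
\end{corollary}

\begin{proof}
For (i) use \eqref{eq:special}, noting that $q$ has no nonzero root. The
only case not covered by \eqref{eq:assume} is $\eta=\pm i(L+1)\neq0$.
There $\phi_L$ is an exponential, and both sides of \eqref{eq:SS}
vanish. For (ii) take $\alpha=\beta=0$. The operator is self-adjoint, so
the zeros are real and simple by Lemma~\ref{lem:basic}.
\end{proof}

\begin{remark}
If $\beta=\mp i$, then \eqref{eq:OG} cannot hold with absolute
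convergence. Indeed, formulas \eqref{eq:asym} and \eqref{eq:moments}
remain valid. By \eqref{eq:system} there are at most finitely many
multiple zeros (and no zeros at all if $q\equiv0$). So \eqref{eq:OG} and
\eqref{eq:moments} would give
\[
\frac{h\phi(\rho)}{\psi(\rho)}=g(\rho)
+\sum_{m_\zeta=1}\frac{h}{q(\zeta)}\,\frac{\zeta}{\zeta-\rho},\qquad
\sum_{m_\zeta=1}\frac1{|q(\zeta)|}<\infty,
\]
with $g$ rational and $g(\infty)=0$. The mean of $|\zeta/(\zeta-\rho)|$
over the annulus $R<|\rho|<2R$ is $O(\min\{1,|\zeta|/R\})$. Hence the
mean of $|\phi/\psi|$ would tend to zero as $R\to\infty$. But
\eqref{eq:asym} shows that $\psi/\phi=O(1)$ in the sector
$\pi/4<\mp\arg\rho<\pi/2$.
\end{remark}

\section{The number of non-real zeros}

In this section all four parameters are real, so $\phi$ and $\psi$ are
real on $\mathbb R$. Put
\[
\kappa=\#\{n\in\mathbb Z_+;\ d_n<0\}
=\max\{0,\lfloor-L-\tfrac12\rfloor\}
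+\begin{cases}0,&h>0,\\1,&h<0.\end{cases}
\]
The set $\{\rho\in\mathbb R\setminus\{0\};\ q(\rho)\le0\}$ has at most
two connected components, each a bounded interval or a point. Let
$\sigma\in\{0,1,2\}$ be the number of those components whose endpoints
$u\le v$ satisfy $\psi(u)\psi(v)\le0$. The endpoints are among the roots
of $q$ and the origin, where $\psi=h$. So $\sigma$ is determined by at
most two further values of $\psi$.

\begin{theorem}\label{thm:Hurwitz}
For real parameters satisfying \eqref{eq:assume}, the function $\psi$
has exactly $2(\kappa-\sigma)$ non-real zeros, counted with
multiplicity. In particular, all zeros are real if and only if
$\sigma=\kappa$.
\end{theorem}

\begin{proof}
By the index of a real quadratic form we mean the maximal dimension of a
subspace on which it is negative definite. We compute in two ways the
index of
\[
Q(p)=h^{-1}\sum_{\zeta\in Z}\Lambda_\zeta(p^2),\qquad p\in\mathbb R[z].
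\]
The monic polynomials $w_0\cdots w_{n-1}P_n$ are real. By
Theorem~\ref{thm:OG} they diagonalize $Q$, with the values
$h^{-1}\prod_{j<n}a_{j+1}^2/(d_jd_{j+1})$. Since $a_j^2>0$, the $n$-th
value has the sign of $d_n$. So the index is $\kappa$.

Next, take $R$ so large that $S=\{\zeta\in Z;\ |\zeta|\le R\}$ contains
all multiple zeros. Let $Q_S$ be the part of $Q$ coming from $S$. It is
a form on $V=\mathbb R[z]/(\omega)$, where
$\omega=\prod_{\zeta\in S}(z-1/\zeta)^{m_\zeta}$, and it is the direct
sum of the forms belonging to real zeros and to conjugate pairs. Write
\[
-\frac{\phi(\rho)}{\rho\psi(\rho)}=\frac{c}{(\rho-\zeta)^{m_\zeta}}+\cdots,
\qquad c\neq0.
\]
In terms of the Taylor coefficients of $p(1/\rho)$ at $\zeta$, the form
$h^{-1}\Lambda_\zeta(p^2)$ has a Hankel matrix of order $m_\zeta$ with
$c$ on the antidiagonal and zeros below it.

A conjugate pair gives twice the real part of a nondegenerate complex
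quadratic form on $\mathbb C^{m_\zeta}$, and so contributes $m_\zeta$ to
the index. A simple real zero has $c=1/q(\zeta)$. A double real zero
contributes $1$. At a triple real zero, \eqref{eq:system} gives
$c=3/(1+\beta^2)>0$, so the contribution is again $1$. Hence the index
of $Q_S$ is half the number of non-real zeros in $S$, plus the number of
distinct real zeros in $S$ with $q(\zeta)\le0$.

For $p\in V$ and $j\in\mathbb N$, let $p_j$ be the polynomial of degree
less than $\deg\omega$ with $z^jp_j\equiv p\pmod\omega$. By Hermite
interpolation, its coefficients are $O(j^2R^j)$. The zeros outside $S$
satisfy $|\zeta|\ge R'$ for some $R'>R$. So $z^jp_j\to0$ uniformly on
their reciprocals, and $Q(z^jp_j)\to Q_S(p)$. The map $p\mapsto z^jp_j$
is linear and $V$ is finite-dimensional. Thus the index of $Q_S$ is at
most $\kappa$.

As $R$ is arbitrary, only finitely many zeros are non-real or satisfy
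$q(\zeta)\le0$. Once $S$ contains all of them, $Q\ge Q_S$, and the two
indices coincide. It remains to show that $\sigma$ is the number of
distinct real zeros with $q(\zeta)\le0$.

From \eqref{eq:system} we obtain, for real $\rho\neq0$,
\[
\big(|\rho|^{2L+1}\phi\psi\big)'
=\rho^{-1}|\rho|^{2L+1}\big(\psi^2-q\phi^2\big).
\]
Hence $|\rho|^{2L+1}\phi\psi$ is strictly monotone on each component of
$\{\rho\neq0;\ q\le0\}$, and the component contains at most one zero of
$\psi$. A zero in its interior is simple, since $q<0$ there. As
$\psi(0)\neq0$, the component contains a zero exactly when
$\psi(u)\psi(v)\le0$.
\end{proof}

\begin{remark}
In the case \eqref{eq:special} we have $\sigma=0$ and recover the
theorem of \cite{BS}. The derivative of the Bessel function of order
$\nu$, treated in \cite{CLP}, corresponds to $\eta=\beta=0$,
$\alpha=-1/2$, $L=\nu-1/2$, and $q=\rho^2-\nu^2$. The case $\beta=0$
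gives a necessary and sufficient condition in the problem from
\cite{BCDT}.

The value $h=0$ reduces to the theorem as well. Put
$c=\beta+\eta/(L+1)$ and use \eqref{eq:contig}. If $c=0$, then $\psi$ is
a multiple of $\rho^2\phi_{L+1}$. Otherwise $\psi/\rho$ is a multiple of
the function $\psi$ with the parameters
$(L+1,\eta,L+1,\eta/(L+1)-a_1^2/c)$.
\end{remark}

\section{The eigenvector expansion}

We return to complex parameters satisfying \eqref{eq:assume}.

\subsection{Completeness and dual orthogonality}

The following estimate controls the tail of $\xi(\rho)$ by two of its
entries.

\begin{lemma}\label{lem:tail}
There is $K\ge1$ with the following property. If $r=|\rho|$,
$y=|\Im\rho|\ge1$ and $N\ge Kr/\sqrt y$, then
\[
\sum_{n\ge N}|\xi_n(\rho)|^2\le K\,\frac{r^2}{y}\,
|f_{N-1}(\rho)f_N(\rho)|.
\]
\end{lemma}

\begin{proof}
Multiply \eqref{eq:rec} by $\bar f_n$ and sum over $n\ge N$:
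\[
\sum_{n\ge N}(d_n/\rho-b_n)|f_n|^2
=a_Nf_{N-1}\bar f_N+2\sum_{n>N}a_n\Re(f_{n-1}\bar f_n).
\]
Take imaginary parts. Since $\Im a_n=O(n^{-2})$, $b_n=O(n^{-1})$ and
$\Im(d_n/\rho)=-2nr^{-2}\Im\rho+O(r^{-1})$, we get
\[
\sum_{n\ge N}\Big(\frac{2ny}{r^2}-\frac Cr-\frac Cn\Big)|f_n|^2
\le C|f_{N-1}f_N|.
\]
For $n\ge Kr/\sqrt y$ we have $ny/r^2\ge\max\{K/r,K^2/n\}$. So the
bracket is at least $ny/r^2$ if $K$ is large. Finally,
$|\xi_n|^2\le Cn|f_n|^2$.
\end{proof}

\begin{proposition}\label{prop:complete}
The vectors $\xi^{(j)}(\zeta)$, $\zeta\in Z$, $0\le j<m_\zeta$, span a
dense subspace of $\ell^2$.
\end{proposition}

\begin{proof}
Suppose $[x,\xi^{(j)}(\zeta)]=0$ for all these vectors. Then
$g=[x,\xi]/\psi$ is entire. It is of exponential type, by
Lemma~\ref{lem:basic}, the bound \eqref{eq:lower} on regular circles and
the maximum principle.

Let $\rho$ be a distant point on one of the rays
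$\arg\rho=\pm\pi/4,\pm3\pi/4$. In the notation of Lemma~\ref{lem:tail},
take $N=\lceil Kr/\sqrt y\,\rceil=O(\sqrt r)$. By \eqref{eq:rec}, the
numbers $t_n=\max\{|f_{n-1}|,|f_n|\}$ satisfy
\[
t_{n+1}\le(1+C/n+Cn/r)\,t_n.
\]
Hence $t_n\le Cr^Ct_1$ for $n\le N$. Lemma~\ref{lem:tail} and
\eqref{eq:lower} now give $\|\xi(\rho)\|\le Cr^C|\psi(\rho)|$. So $g$
grows at most polynomially on the four rays. By the
Phragm\'en--Lindel\"of principle, $g$ is a polynomial.

By \eqref{eq:moments}, there is $l$ such that
$[J^lx,J^ne_0]=[x,J^{l+n}e_0]=0$ for all $n\ge0$. Since $e_0$ is cyclic,
$J^lx=0$. Theorem~\ref{thm:OG} gives $x=0$.
\end{proof}

Equation \eqref{eq:res} and the symmetry of $J$ imply
\[
(z-\rho)[\xi(z),\xi(\rho)]=z\psi(\rho)\phi(z)-\rho\psi(z)\phi(\rho).
\]
Let $Z_1$ be the set of simple zeros. For $\zeta\in Z_1$ put
\[
v_\zeta=\frac{\xi(\zeta)}{\sqrt{q(\zeta)}\,\phi(\zeta)}
=\frac{s_0}{\sqrt{q(\zeta)}}\big(P_n(1/\zeta)\big)_{n=0}^\infty.
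\]
The preceding identity and \eqref{eq:psiprime} give the dual
orthogonality relation $[v_\zeta,v_{\zeta'}]=\delta_{\zeta\zeta'}$. Root
vectors for distinct eigenvalues are orthogonal for $[\cdot,\cdot]$. By
completeness, the Riesz projection for $1/\zeta$ is therefore
\[
\Pi_\zeta x=[x,v_\zeta]\,v_\zeta,\qquad\text{and}\qquad
\|\Pi_\zeta\|=\|v_\zeta\|^2.
\]

\subsection{Real $\eta$: a Riesz basis}

\begin{lemma}\label{lem:L2}
Let $\eta\in\mathbb R$, and fix $n_0\in\mathbb N$ with
$\Re L+n_0\ge1$. If $x$ is finitely supported in $\{n\ge n_0\}$, then
\[
\int_{\mathbb R}(1+|t|)^{2\Re L}\,\big|[x,\xi(t)]\big|^2\,dt
\le C\|x\|^2.
\]
\end{lemma}

\begin{proof}
The range $|t|\le1$ is covered by Lemma~\ref{lem:basic}. By reflection,
it then suffices to bound
$I=\int_0^\infty t^{2\Re L}|[x,\xi(t)]|^2dt$.

For $\Re\ell\ge1$, let $F_\ell(t)$ be the regular Coulomb wave function,
continued analytically in $\ell$. It is the multiple of
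$t^{\ell+1}\phi_\ell(t)$ for which
\[
F_\ell(t)=\sin\big(t-\eta\log2t+\vartheta(\ell)\big)+o(1),\qquad
t\to+\infty,
\]
where
\[
\vartheta(\ell)=-\frac{\pi\ell}{2}
+\frac{\log\Gamma(\ell+1+i\eta)-\log\Gamma(\ell+1-i\eta)}{2i}.
\]
By \eqref{eq:contig}, the same formula with the cosine holds for
$F_\ell'$. The function $\vartheta$ is real on the real axis, and
$\vartheta'$ is bounded for $\Re\ell\ge1$, $|\Im\ell|\le|\Im L|$. Hence
$\vartheta_n:=\vartheta(L+n)$ satisfies $|\Im\vartheta_n|\le C|\Im L|$.

Comparing with \eqref{eq:asym} and using $\gamma_n^+\gamma_n^-=1$, we
find
\[
t^{L+1}f_n(t)=\pm2\sqrt{A_+A_-}\,F_{L+n}(t),\qquad n\ge n_0.
\]
The Coulomb equation $F_\ell''=(\ell(\ell+1)t^{-2}+2\eta t^{-1}-1)F_\ell$
shows that
\[
(F_\ell'F_k-F_\ell F_k')'=(\ell-k)(\ell+k+1)\,t^{-2}F_\ell F_k.
\]
Integration gives
\[
\int_0^\infty F_\ell F_k\,\frac{dt}{t^2}
=\frac{\sin(\vartheta(k)-\vartheta(\ell))}{(\ell-k)(\ell+k+1)},
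\]
with the limiting value when $k=\ell$. Because $\eta$ is real,
$\overline{F_\ell}=F_{\bar\ell}$.

Put $p_n=n+\Re L+1/2$, so that $|d_n|\le Cp_n$. It follows that
$I=\sum_{n,m}M_{nm}\tilde x_n\overline{\tilde x_m}$, where
$|\tilde x_n|\le C|x_n|$ and
\[
M_{nm}=\frac{2\sqrt{p_np_m}}{p_n+p_m}\cdot
\frac{\sin(\bar\vartheta_m-\vartheta_n)}{n-m+2i\Im L}.
\]
We show that this matrix is bounded on $\ell^2$. Its diagonal is
bounded, by the estimate for $\Im\vartheta_n$ (or for $\vartheta'$, if
$L$ is real). The sine is a sum of two products of a bounded function of
$n$ and a bounded function of $m$. Off the diagonal,
\[
(n-m+2i\Im L)^{-1}=(n-m)^{-1}+O\big((n-m)^{-2}\big),
\]
and the error term gives a bounded matrix. Finally,
\[
\frac{2\sqrt{p_np_m}}{p_n+p_m}=\int_0^\infty\chi_n(s)\chi_m(s)\,ds,
\qquad\chi_n(s)=\sqrt{2p_n}\,e^{-p_ns},
\]
and the $\chi_n$ are unit vectors in $L^2(0,\infty)$. Apply Hilbert's
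inequality for the matrix $(1/(n-m))_{n\neq m}$ under the integral sign.
It shows that the off-diagonal matrix
$2\sqrt{p_np_m}/((p_n+p_m)(n-m))$ has norm at most $\pi$.
\end{proof}

\begin{theorem}\label{thm:Riesz}
Let $\eta\in\mathbb R$. The vectors $v_\zeta$, $\zeta\in Z_1$, together
with the finitely many vectors $\xi^{(j)}(\zeta)$,
$\zeta\in Z\setminus Z_1$, $0\le j<m_\zeta$, form a Riesz basis of
$\ell^2$. In particular, $J$ is similar to a normal operator if all
zeros are simple, as they are for $J_L$.
\end{theorem}

\begin{proof}
Take $x$ as in Lemma~\ref{lem:L2} and put $g=[x,\xi]$. By
\eqref{eq:asym} and reflection,
\begin{equation}\label{eq:gbound}
|g(\rho)|\le C_x(1+|\rho|)^{-\Re L-1}e^{|\Im\rho|}.
\end{equation}
So the functions $(\rho\pm i)^{\Re L}e^{\pm i\rho}g(\rho)$ belong to the
Hardy spaces $H^2$ of the half-planes $\pm\Im\rho>0$. Their $L^2$ norms
on horizontal lines do not exceed those on $\mathbb R$.
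Lemma~\ref{lem:L2} thus bounds the area integral of
$(1+|\rho|)^{2\Re L}|g|^2$ over any fixed horizontal strip by
$C\|x\|^2$.

By \eqref{eq:zeros}, the set $Z$ is uniformly separated and lies in such
a strip. The mean value inequality on disjoint discs gives
\[
\sum_{\zeta\in Z}(1+|\zeta|)^{2\Re L}\big|[x,\xi(\zeta)]\big|^2
\le C\|x\|^2.
\]
For each of the finitely many vectors $x=e_n$, $n<n_0$, the left side is
finite, because \eqref{eq:gbound} still holds. So the inequality extends
to all of $\ell^2$. By \eqref{eq:atzeros} and reflection,
$|q(\zeta)\phi(\zeta)^2|$ is comparable to $(1+|\zeta|)^{-2\Re L}$ on
$Z_1$. Therefore
\[
\sum_{\zeta\in Z_1}|[x,v_\zeta]|^2\le C\|x\|^2,\qquad x\in\ell^2.
\]

By duality, $\|\sum c_\zeta v_\zeta\|^2\le C\sum|c_\zeta|^2$ for finite
sums. Taking $x=\sum c_\zeta v_\zeta$, for which
$[x,v_\zeta]=c_\zeta$, gives the reverse inequality. So $\{v_\zeta\}$ is
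a Riesz basis of its closed span $X$.

Let $X_0$ be the span of the remaining root vectors. The sum of the
Riesz projections for the multiple zeros is the identity on $X_0$ and
vanishes on $X$. Hence the sum $X+X_0$ is direct. It is closed because
$\dim X_0<\infty$, and it is dense by Proposition~\ref{prop:complete}.
\end{proof}

\subsection{Non-real $\eta$: growth of the spectral projections}

\begin{theorem}\label{thm:growth}
Let $\tau=|\Im\eta|>0$. Then, as $\zeta\to\infty$ in $Z$,
\begin{equation}\label{eq:growth}
\|\Pi_\zeta\|\sim\frac{\Gamma(1+\tau)}{4}
\left|\frac{(\beta+i)\,\Gamma(L+1+i\eta)}
{(\beta-i)\,\Gamma(L+1-i\eta)}\right|^{\sgn\Im\eta}
\frac{|\zeta|^{2\tau}}{(\tau\log|\zeta|)^{1+\tau}}.
\end{equation}
Consequently, no system of root vectors of $J$ is a Schauder basis of
$\ell^2$, and $\sup_\zeta\|\Pi_\zeta x\|=\infty$ for some
$x\in\ell^2$.
\end{theorem}

\begin{proof}
Formula \eqref{eq:growth} is invariant under reflection and under
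complex conjugation of all parameters. So we may assume $\Re\zeta>0$ and
$\Im\eta=\tau$. Put
\[
r=|\zeta|,\qquad y=\Im\zeta\sim\tau\log r,\qquad T=r/\sqrt y.
\]
All functions below are evaluated at $\zeta$. Fix $M>K$ and
$0<\varepsilon<1$, and let $N=\lceil MT\rceil=o(r)$. We first prove
that, as $r\to\infty$ and uniformly in $n$,
\begin{align}
|f_n|&\le C_M|E_-|\,(n+1)^\tau,&&0\le n\le N,\label{eq:crude}\\
|f_n|^2&=G\,|E_-|^2\,n^{2\tau}e^{-n^2/T^2}(1+o(1)),
&&\varepsilon T\le n\le N.\label{eq:fine}
\end{align}

Fix a large integer $m$. In the proof of these two estimates, the
constants in $O(\cdot)$ may depend on $M$ but not on $m$, and $o(1)$
refers to $r\to\infty$ with $m$ fixed. For $m\le n\le N+1$ let
\[
c_n=\frac n\zeta+\frac\eta n,\qquad\mu_n=i\exp(-i\arcsin c_n).
\]
Then $|c_n|\le1/2$ for large $r$. Moreover $\mu_n+\mu_n^{-1}=2c_n$, the
difference $\mu_n-\mu_n^{-1}$ is bounded away from zero, and
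$\mu_{n+1}-\mu_n=O(n^{-2}+r^{-1})$. The recurrence \eqref{eq:rec} reads
\[
f_{n+1}+f_{n-1}=2c_nf_n+O(n^{-2}+r^{-1})\big(|f_{n-1}|+|f_n|\big).
\]
Hence the vectors
$Y_n=(f_n-\mu_n^{-1}f_{n-1},\,f_n-\mu_nf_{n-1})^{T}$ satisfy
\begin{equation}\label{eq:Y}
Y_{n+1}=\big(\diag(\mu_n,\mu_n^{-1})+X_n\big)Y_n,\qquad
\sum_{n=m}^N\|X_n\|=O(m^{-1})+o(1).
\end{equation}

The arcsine is odd and has real Taylor coefficients, so
\[
\log|\mu_n|=\Im\arcsin c_n
=\Big(\frac\tau n-\frac n{T^2}\Big)\big(1+O(|c_n|^2)\big).
\]
The error terms add up to
\[
O(1)\sum_{n=m}^N\Big(\frac1n+\frac n{T^2}\Big)
\Big(\frac{n^2}{r^2}+\frac1{n^2}\Big)=O(m^{-2})+o(1).
\]
Therefore, for $m\le n\le N$,
\[
D_n:=\prod_{j=m}^{n-1}|\mu_j|
=\Big(\frac nm\Big)^{\!\tau}e^{-n^2/(2T^2)}\big(1+O(m^{-1})+o(1)\big)
\]
and
\[
\prod_{j=m}^{n-1}\max\{|\mu_j|,|\mu_j|^{-1}\}\le C_MD_n.
\]
Put $\Delta_n=\prod_{j=m}^{n-1}\diag(\mu_j,\mu_j^{-1})$. Expanding the
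product of the matrices in \eqref{eq:Y}, we obtain
\begin{equation}\label{eq:Levinson}
\|Y_n-\Delta_nY_m\|\le\big(O(m^{-1})+o(1)\big)D_n\|Y_m\|.
\end{equation}

We now determine $Y_m$. By \eqref{eq:atzeros}, $|E_+|$ and $|E_-|$ are
comparable. By \eqref{eq:gammarec} and \eqref{eq:gamma},
\[
\gamma_{m-1}^-/\gamma_m^-=-i+O(m^{-1}),\qquad
\gamma_m^+/\gamma_m^-=O(m^{-2\tau}).
\]
Also $\mu_m=i+O(m^{-1})+o(1)$. With $\delta_m=m^{-1}+m^{-2\tau}$,
formula \eqref{eq:asym} thus gives
\[
Y_m=\gamma_m^-E_-\big((2,0)^T+O(\delta_m)+o(1)\big).
\]
For any one fixed $m$, this and \eqref{eq:Levinson} prove
\eqref{eq:crude}, the indices $n<m$ being covered by \eqref{eq:asym}.

For $\varepsilon T\le n\le N$ we have $D_n\to\infty$ and
$\mu_n=i+o(1)$. The second diagonal entry of $\Delta_n$ has modulus
$1/D_n$ and is negligible. Since
$(\mu_n-\mu_n^{-1})f_n=(\mu_n,-\mu_n^{-1})Y_n$, estimate
\eqref{eq:Levinson} yields
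\[
|f_n|=|\gamma_m^-E_-|\,D_n\big(1+O(\delta_m)+o(1)\big).
\]
Letting first $r\to\infty$ and then $m\to\infty$, and using
\eqref{eq:gamma}, we obtain \eqref{eq:fine}.

Now split $\|\xi\|^2=\sum_n|d_n||f_n|^2$ at $\varepsilon T$ and at $N$.
Use \eqref{eq:crude} for the first part and \eqref{eq:fine} for the
second. For the third, use Lemma~\ref{lem:tail} together with
\eqref{eq:fine} at $n=N-1$ and $n=N$. The result is
\[
\frac{\|\xi\|^2}{G|E_-|^2T^{2+2\tau}}
=\int_\varepsilon^M2t^{1+2\tau}e^{-t^2}dt+\mathcal E+o(1),
\qquad
|\mathcal E|\le C_M\varepsilon^{2+2\tau}+KM^{2\tau}e^{-M^2}.
\]
Letting $\varepsilon\to0$ and then $M\to\infty$ shows that the left side
tends to $\Gamma(1+\tau)$. Finally, by \eqref{eq:atzeros},
\[
\|\Pi_\zeta\|=\frac{\|\xi\|^2}{|q\phi^2|}
\sim\frac{\Gamma(1+\tau)\,G}{4}\,
\Big|\frac{\beta+i}{\beta-i}\Big|\,\frac{T^{2+2\tau}}{r^2},
\]
which is \eqref{eq:growth}.

A Schauder basis of root vectors would contain a multiple of each
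$v_\zeta$, with $\Pi_\zeta$ as its coordinate projection. The coordinate
projections of a basis are uniformly bounded, which contradicts
\eqref{eq:growth}. The last assertion follows from the uniform
boundedness principle.
\end{proof}

By \eqref{eq:special}, Theorems~\ref{thm:Riesz} and \ref{thm:growth}
complete \eqref{eq:SS} as follows.

\begin{corollary}
Let $L,\eta\in\mathbb C$ satisfy the first two conditions in
\eqref{eq:assume}, or let $\eta=0$ and $L\in-\mathbb N$. The matrix
$\big(\rho_{L,k}^{-1}P_n^{(L)}(\rho_{L,k}^{-1})\big)_{n,k}$ defines a
bounded operator if and only if $\eta\in\mathbb R$. In that case it is
boundedly invertible, and its inverse is a multiple of its transpose.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BCDT} \'A.~Baricz, M.~\c{C}a\u{g}lar, E.~Deniz, E.~Toklu:
\emph{Radii of starlikeness and convexity of regular Coulomb wave
functions}, arXiv:1605.06763.

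\bibitem{BS} \'A.~Baricz, F.~\v{S}tampach: \emph{The Hurwitz-type
theorem for the regular Coulomb wave function via Hankel determinants},
Linear Algebra Appl. 548 (2018), 259--272.

\bibitem{BL} Z.~Benzaid, D.~A.~Lutz: \emph{Asymptotic representation of
solutions of perturbed systems of linear difference equations}, Stud.
Appl. Math. 77 (1987), 195--221.

\bibitem{Chung} S.-Y.~Chung: \emph{Uniform bounds, zero separation and
monotonicity for the regular Coulomb wave functions}, arXiv:2409.17305.

\bibitem{CLP} S.-Y.~Chung, S.~Lee, Y.~W.~Park: \emph{Complex zeros of
Bessel function derivatives and associated orthogonal polynomials},
arXiv:2406.09746.

\bibitem{Dickinson} D.~Dickinson: \emph{On Lommel and Bessel
polynomials}, Proc. Amer. Math. Soc. 5 (1954), 946--956.

\bibitem{GK} I.~C.~Gohberg, M.~G.~Krein: \emph{Introduction to the
Theory of Linear Nonselfadjoint Operators}, Amer. Math. Soc., 1969.

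\bibitem{Ikebe} Y.~Ikebe: \emph{The zeros of regular Coulomb wave
functions and of their derivatives}, Math. Comp. 29 (1975), 878--887.

\bibitem{KL} M.~G.~Krein, H.~Langer: \emph{\"Uber einige
Fortsetzungsprobleme, die eng mit der Theorie hermitescher Operatoren im
Raume $\Pi_\kappa$ zusammenh\"angen.~I}, Math. Nachr. 77 (1977),
187--236.

\bibitem{Levin} B.~Ya.~Levin: \emph{Lectures on Entire Functions},
Amer. Math. Soc., 1996.

\bibitem{MSV} B.~Mityagin, P.~Siegl, J.~Viola: \emph{Differential
operators admitting various rates of spectral projection growth},
arXiv:1309.3751.

\bibitem{DLMF} F.~W.~J.~Olver et al. (eds.): \emph{NIST Handbook of
Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{SiS} P.~Siegl, F.~\v{S}tampach: \emph{Spectral analysis of
non-self-adjoint Jacobi operator associated with Jacobian elliptic
functions}, arXiv:1603.01052.

\bibitem{SS} F.~\v{S}tampach, P.~\v{S}\v{t}ov\'\i\v{c}ek:
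\emph{Orthogonal polynomials associated with Coulomb wave functions},
J. Math. Anal. Appl. 419 (2014), 231--254; arXiv:1403.8083.

\bibitem{Wimp} J.~Wimp: \emph{Some explicit Pad\'e approximants for the
function $\Phi'/\Phi$ and a related quadrature formula involving Bessel
functions}, SIAM J. Math. Anal. 16 (1985), 887--895.

\end{thebibliography}

\end{document}
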